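\documentclass[a4paper,english,cleveref,numberwithinsect]{lipics-v2021}
\nolinenumbers
\hideLIPIcs

\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\nop}{\mathsf{nop}}
\newcommand{\drop}{\mathsf{drop}}
\newcommand{\lift}{\mathsf{lift}}
\newcommand{\push}{\mathsf{push}}
\newcommand{\pop}{\mathsf{pop}}
\newcommand{\stay}{\mathsf{stay}}
\newcommand{\rgt}{\mathsf{right}}
\newcommand{\lft}{\mathsf{left}}
\newcommand{\mv}{\mathsf{mv}}
\newcommand{\search}{\mathsf{search}}
\newcommand{\fire}{\mathsf{fire}}
\newcommand{\freeze}{\mathsf{freeze}}
\newcommand{\blank}{\square}
\newcommand{\then}{\mathbin{;}}

\title{Composing Reversible Pebble Transducers without Copying Pebbles}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
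\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Transducers}
\keywords{Pebble transducers, Reversibility, Composition, Uniformization}

\begin{document}
\maketitle

\begin{abstract}
  Pebble transducers compute the polyregular string functions. Dartois, Gastin, Germerie
  Guizouarn and Krishna showed that a reversible $n$-pebble transducer can be composed with a
  deterministic $m$-pebble transducer using $(n+1)(m+1)-1$ pebbles and, for fixed $m$,
  polynomially many states, and that the result is reversible if both machines are. Their
  proof duplicates and erases stacks of pebbles with dedicated gadgets, and checks
  reversibility case by case.

  We give a short, self-contained proof in which nothing is duplicated. One loop converts
  reversibly between two conventions for dropping a pebble: the head stays where it is, or it
  jumps to the endmarker. Under the second convention, the composition is just the second
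  machine running on the configuration graph of the first. The same conversion shortens the
  proof that pebble transducers have reversible uniformizations.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Finite automata with output define a hierarchy of string transformations. One-way machines
give the \emph{sequential} and \emph{rational} functions, and two-way machines give the
\emph{regular} functions~\cite{EH01}. All of these have outputs of linear length. A two-way
machine that may also mark its input with a bounded stack of pebbles~\cite{MSV03} can produce
outputs of polynomial length, such as the list of all prefixes of its input. Such machines
define the \emph{polyregular} functions~\cite{Boj18}.

Closure of pebble transducers under composition goes back to Engelfriet and
Maneth~\cite{EM02}. Engelfriet~\cite{Eng15} showed that $nm+n+m$ is the optimal number of
pebbles for composing machines with $n$ and $m$ pebbles. His construction relies on the costly
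composition of ordinary two-way transducers~\cite{CJ77}.
Boja\'nczyk~\cite[Theorem~2.6]{Boj18} gave a direct proof, which stores a stack of
configurations of the first machine. The main source of cost is that the first machine must be
run backwards whenever the second moves left. Dartois, Fournier, Jecker and
Lhote~\cite{DFJL17} observed that this is free for \emph{reversible} two-way transducers.
Dartois, Gastin, Germerie Guizouarn and Krishna~\cite{DGGK25} extended reversibility to
pebbles, and obtained a composition theorem with the optimal number of pebbles and an explicit
bound on the number of states.

Pebbles bring a second difficulty. A position of the intermediate word is represented by a
configuration of the first machine. When the second machine drops a pebble, that position is
needed twice, once for the pebble and once for the head. The construction of~\cite{DGGK25}
therefore copies a whole stack at every drop, and reversibly erases the copy at every lift.
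We show how to avoid this.

\paragraph*{Our Contributions.}
\begin{enumerate}
  \item \textbf{Jumps.} We consider a variant of the model in which the head jumps to the
  endmarker when it leaves a pebble behind. A single loop translates in both directions
  between the two models. It preserves reversibility and the number of pebbles, and costs a
  constant factor in states (\cref{lem:jumps}).

  \item \textbf{Composition.} We reprove the composition theorem of~\cite{DGGK25}
  (\cref{thm:composition}), using no external result. The endmarker of the intermediate word
  is represented by a fixed configuration without pebbles. So a jump of the second machine is
  a single jump of the composed machine, and there is nothing to copy. Moving left and lifting
  are obtained by inverting partial injections, which replaces the case analysis of
  reversibility. With the first machine writing at most one letter per transition, as
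  in~\cite{DGGK25}, we get at most $72\,|Q|^{m+1}|Q'|(n+1)^m$ states, where $Q,Q'$ are the two
  state sets. The bound stated there is $\mathcal{O}(|Q|^{m+2}|Q'|(n+1)^{m+3})$. The same
  construction gives their bound $2|Q||Q'|$ for $m=0$.

  \item \textbf{Uniformization.} We also obtain the other main result of~\cite{DGGK25}, the
  uniformization of pebble transducers by reversible ones (\cref{thm:uniform}). As in that
  paper, and following~\cite{Eng15}, we reduce it to the pebble-free case, which we take
  from~\cite{DFJL17}. Jumps make the reduction short.
\end{enumerate}

Several ingredients are borrowed. Starting a new pebble at a fixed place is the convention of
Milo, Suciu and Vianu~\cite{MSV03}. Stacks of configurations appear in~\cite{Boj18,DGGK25},
and rewinding a reversible run in~\cite{DFJL17}. From~\cite{DGGK25} we keep the circular
input, the closing of a run into a cycle, the preliminary pass that checks the domain, and
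loops guarded at both ends. What we add is the reversible change of convention before and
after composing, and the short argument that it allows.

%%%%%%%%%%%%%%%%%%%%%%
\section{Reversible Pebble Transducers}
\label{sec:definitions}

\paragraph*{Tapes, Stacks and Views.}
Alphabets are finite, nonempty, and do not contain $\#$. A \emph{tape} over $\Sigma$ is a
finite set of \emph{cells} with a partial injection $\sigma$ (the successor) and an
\emph{origin} $o$. The origin is labelled $\#$, and the other cells have labels in $\Sigma$.
A word $u$ is the tape with cells $0,\dots,|u|$ labelled by $\#u$, origin $0$, and
$\sigma(h)=h+1 \bmod (|u|+1)$.

Fix a number $k$ of pebbles. A \emph{stack} is a sequence of cells $z_1\cdots z_d$ of
\emph{height} $d$, where $1\le d\le k+1$. Its last entry is the \emph{head} and the others are
the \emph{pebbles}. Its \emph{view} consists of $d$, the label of $z_d$, and the set
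$\{(i,j)\mid z_i=z_j\}$. There are finitely many views. We write $\tau_0$ for the view of the
stack $o$; no other stack has this view.

We use the following partial injections on stacks. Here $h$ is a cell, $x$ is a stack, and $y$
is a possibly empty sequence of cells. Each map is undefined when its result is not a stack.
\[
\begin{array}{llll}
  \text{\emph{operations}:} & \nop\colon x\mapsto x,
    & \drop\colon yh\mapsto yhh, & \lift=\drop^{-1};\\
  \text{\emph{moves}:} & \stay\colon x\mapsto x,
    & \rgt\colon yh\mapsto y\,\sigma(h), & \lft=\rgt^{-1};\\
  \text{\emph{jumps}:} & & \push\colon x\mapsto xo, & \pop=\push^{-1}.
\end{array}
\]
The view of $x$ determines whether an operation applies to $x$, and the view of the result. So
operations also act on views, again injectively.

\paragraph*{Pebble Transducers with Equality Tests.}
A \emph{$k$-pebble transducer} $\T$ has a finite set $Q$ of states, a move $\mv(q)$ for each
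$q\in Q$, and a finite set of \emph{transitions}
\[
  (q,\tau)\to(q',\op(\tau)),
\]
where $\tau$ is a view and $\op$ is an operation. Each transition carries an output word, and
is \emph{silent} if this word is empty. The two pairs are the \emph{source} and the
\emph{target} of the transition; their heights determine $\op$. There are two distinct states
$q_i,q_f$ with move $\stay$, such that no transition enters $q_i$ or leaves $q_f$.

A \emph{configuration} is a pair $(q,x)$ of a state and a stack. If $x$ has view $\tau$, the
transition above is \emph{enabled} at $(q,x)$. It first applies $\op$ and then $\mv(q')$ to
$x$, and enters $q'$; the run blocks if the move is undefined. A run is \emph{accepting} if it
leads from $(q_i,o)$ to $(q_f,o)$. The relation $\sem{\T}$ pairs each word with the outputs of
its accepting runs.

The transducer is \emph{deterministic} if no two transitions have the same source,
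\emph{reverse-deterministic} if no two have the same target, and \emph{reversible} if both
hold.

\begin{remark}
  This is the model with equality tests of~\cite{DGGK25}. There, a transition is guarded by a
  letter and a conjunction of equalities and inequalities between head and pebbles, where
  comparing a pebble with itself tests whether it is present. Such a guard is a set of views,
  and every single view is a guard. So we can translate in both directions without changing
  the states. Simultaneously enabled transitions correspond to a common source. Since the move
  of the state entered can be undone, simultaneously reverse-enabled transitions correspond to
  a common target. Hence both translations preserve determinism and reverse-determinism.
\end{remark}

\paragraph*{Jumping Transducers.}
A \emph{jumping} transducer is defined in the same way, except that the move $\mv(q)$ of a
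state may also be one of the two jumps.

%%%%%%%%%%%%%%%%%%%%%%
\section{Simulating jumps}
\label{sec:jumps}

On words, the pairs $\drop,\lift$ and $\push,\pop$ can replace each other.

\begin{lemma}\label{lem:jumps}
  Given a jumping $k$-pebble transducer with $s$ states, one can construct jumping $k$-pebble
  transducers that compute the same relation on words and have
  \begin{enumerate}
    \item[(a)] no jumps, and at most $3s$ states;
    \item[(b)] no $\drop$ or $\lift$, and at most $5s$ states.
  \end{enumerate}
  Both constructions preserve determinism and reverse-determinism.
\end{lemma}

\begin{proof}
  Among the views of height at least $2$, let $A$ contain those whose head is on $\#$, and $B$
  those whose head is on the top pebble. A \emph{search state} $w$ has move $\rgt$ and a silent
  loop $(w,\tau)\to(w,\tau)$ for every view $\tau\notin A\cup B$ of height at least $2$. Other
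  transitions will enter and leave $w$ only with views in $A\cup B$, so they never share a
  source or a target with a loop.

  If $w$ is entered from the stack $yh0$, its loops stop at $yhh$. If it is entered from
  $yhh$, they stop at $yh0$. Indeed, the head travels round the circle from one of the cells
  $0,h$ to the other, making a full turn if $h=0$. Write $\search$ for this exchange of $yh0$
  and $yhh$, and ``$\then$'' for composition from left to right. Then
  \begin{align}
    \push&=\drop\then\search, & \pop&=\search\then\lift, \label{eq:a}\\
    \drop&=\push\then\search, & \lift&=\search\then\pop. \label{eq:b}
  \end{align}
  Below, $p\xrightarrow{A}q$ stands for the silent transitions $(p,\tau)\to(q,\tau)$ with
  $\tau\in A$, and $p\xrightarrow{\op}q$ for all silent transitions
  $(p,\tau)\to(q,\op(\tau))$.

  (a) For each state $q$ whose move is a jump, add a state $q^\circ$ with move $\stay$ and a
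  search state $w_q$. Redirect to $q^\circ$ the transitions entering $q$, change the move of
  $q$ to $\stay$, and add
  \[
    q^\circ\xrightarrow{\drop}w_q\xrightarrow{A}q\quad\text{if the jump was }\push,\qquad
    q^\circ\xrightarrow{A}w_q\xrightarrow{\lift}q\quad\text{if it was }\pop.
  \]
  This is correct by~\eqref{eq:a}. Since operations are injective on views, no added
  transition shares its source or its target with another transition.

  (b) For each state $q$, add search states $w_q,w'_q$, a state $a_q$ with move $\push$ and a
  state $b_q$ with move $\pop$, with $a_q\xrightarrow{A}w_q$ and $w'_q\xrightarrow{A}b_q$.
  Replace each transition $(p,\tau)\to(q,\tau')$ that drops or lifts by two pieces, the first
  carrying its output and the second silent:
  \[
  \begin{array}{llll}
    (p,\tau)\to(a_q,\tau) &\text{and}& (w_q,\tau')\to(q,\tau') &\text{if it drops},\\
    (p,\tau)\to(w'_q,\tau) &\text{and}& (b_q,\tau')\to(q,\tau') &\text{if it lifts}.
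  \end{array}
  \]
  This is correct by~\eqref{eq:b}. A first piece inherits the old source, and a new state has
  at most one outgoing transition per view, so determinism is preserved. The target of either
  piece determines the old target $(q,\tau')$, so reverse-determinism is preserved.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Composition of pebble transducers}
\label{sec:composition}

\begin{theorem}\label{thm:composition}
  Let $\T$ be a reversible $n$-pebble transducer with state set $Q$, computing a partial
  function $f\colon\Sigma^*\to\Gamma^*$, and let $\ell\ge1$ bound the lengths of the outputs
  of its transitions. Let $\T'$ be a deterministic $m$-pebble transducer with state set $Q'$,
  computing a partial function $g\colon\Gamma^*\to\Delta^*$. Let $r=(n+1)(m+1)-1$.

  One can construct a deterministic $r$-pebble transducer $\T''$ computing $g\circ f$ with at
  most $72\,(\ell|Q|)^{m+1}|Q'|(n+1)^m$ states, and with at most $2|Q||Q'|$ states if $m=0$.
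  If $\T'$ is reversible, then so is $\T''$.
\end{theorem}

We first assume $\ell=1$, which is also the normal form in which~\cite{DGGK25} counts states.
In \cref{sec:graph} we make $\T'$ run on the configurations of $\T$, and in \cref{sec:flatten}
we simulate this run on the input word. Longer outputs are treated in \cref{sec:long}.

\subsection{Running on the configuration graph}
\label{sec:graph}

Add to $\T$ the \emph{closing} transition $(q_f,\tau_0)\to(q_i,\tau_0)$, with output $\#$.
Sources remain distinct, and so do targets. For $u\in\Sigma^*$, define a tape $X_u$ over
$\Gamma\uplus\{\blank\}$ as follows.
\begin{itemize}
  \item The cells are all configurations of $\T$ on $u$, reachable or not. The origin is
  $o=(q_f,0)$.
  \item The successor $\sigma$ performs one step of $\T$. It is injective, because undoing the
  move reveals the target of the transition used, hence the transition itself.
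  \item The label of a cell is the letter written by the transition enabled there. It is the
  blank $\blank$ if that transition is silent or does not exist.
\end{itemize}
If $u\in\dom(f)$, the accepting run and the closing transition form a cycle of $\sigma$. Read
from $o$, this cycle spells $\#f(u)$ with blanks inserted. If $u\notin\dom(f)$, iterating
$\sigma$ from $o$ never leads back to $o$.

\begin{lemma}\label{lem:graph}
  One can construct a deterministic jumping $m$-pebble transducer $\U$, with no $\drop$ or
  $\lift$ and at most $5|Q'|+2$ states, that accepts $X_u$ exactly when $u\in\dom(g\circ f)$,
  and then outputs $g(f(u))$. If $\T'$ is reversible, then so is $\U$.
\end{lemma}

\begin{proof}
  Apply \cref{lem:jumps}(b) to $\T'$. Then give every state $p$ with move $\lft$ or $\rgt$ a
  silent loop $(p,\tau)\to(p,\tau)$ for each view $\tau$ labelled $\blank$. Finally, add a new
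  initial state $\iota$, a state $t$ with move $\rgt$, and the silent transitions
  \[
    (\iota,\tau_0)\to(t,\tau_0),\qquad
    (t,\tau)\to(t,\tau)\ \text{ for $\tau$ not labelled }\#,\qquad
    (t,\tau_0)\to(q'_i,\tau_0),
  \]
  where $q'_i$ is the old initial state. No added transition shares its source or its target
  with another transition.

  If $u\notin\dom(f)$, then $\U$ never leaves $t$. Otherwise it goes once round the cycle and
  reaches $(q'_i,o)$. From then on, the blank loops extend each move $\lft$ or $\rgt$ to the
  previous or next non-blank cell of the cycle. A $\push$ is made from a non-blank cell and
  leads to $o$, and a $\pop$ returns to such a cell. So, apart from the blank loops, $\U$
  performs the run on $f(u)$ of the machine given by \cref{lem:jumps}(b).
\end{proof}

\subsection{Flattening a stack of configurations}
\label{sec:flatten}

Call a state of $\U$ \emph{backward} if its move is $\lft$ or $\pop$, and \emph{forward}
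otherwise. Let $P$ be the set of states of $\U$, and $P^-$ the set of backward ones. A
\emph{shape} is a tuple
\[
  s=(q_1,e_1,\dots,q_{d-1},e_{d-1},q_d),\qquad
  1\le d\le m+1,\quad q_j\in Q,\quad 1\le e_j\le n+1 .
\]
Since $|Q|\ge2$, the set $S$ of shapes has size
$\sum_{d=1}^{m+1}|Q|^d(n+1)^{d-1}\le2|Q|^{m+1}(n+1)^m$.

\begin{lemma}\label{lem:flatten}
  One can construct a deterministic jumping $r$-pebble transducer $\V$ with $(|P|+|P^-|)|S|$
  states that accepts $u$ exactly when $\U$ accepts $X_u$, with the same output. If $\U$ is
  reversible, then so is $\V$.
\end{lemma}

\begin{proof}
  \emph{Encoding.} A stack of $\U$ on $X_u$ is a sequence $c_1\cdots c_d$ of configurations
  $c_j=(q_j,x_j)$ of $\T$. We encode it by the shape $s$ with $e_j=|x_j|$, together with the
  stack $x=x_1\cdots x_d$ on $u$. The height of $x$ is at most $(m+1)(n+1)=r+1$.

  Conversely, a shape $s$ cuts a stack $x$ into blocks of heights $e_1,\dots,e_{d-1}$ and a
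  remaining \emph{last block}. The pair $(s,x)$ is an encoding exactly when the last block has
  height between $1$ and $n+1$. This depends only on $s$ and the view $\theta$ of $x$, and we
  then call $(s,\theta)$ \emph{proper}. A proper pair determines the view of $x_d$, hence the
  transition of $\T$ enabled at $c_d$ and the label of $c_d$. It also determines which $c_j$
  are equal. So it determines the view of $c_1\cdots c_d$, which we denote by
  $\langle s,\theta\rangle$.

  \emph{Moves.} We define two partial maps, each from proper pairs to pairs of a shape and a
  view.
  \begin{itemize}
    \item $\fire$ executes the transition of $\T$ enabled at $c_d$, without the move: it
    updates $q_d$ and applies the operation to $\theta$. It is injective, because its result
    determines the target of that transition, and $\T$ is reverse-deterministic.
    \item $\freeze$, defined when $d\le m$, appends $|x_d|,q_f$ to $s$ and keeps $\theta$. It
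    thus opens an empty last block. It is injective, because $s$ is a prefix of the new shape.
  \end{itemize}
  These maps and their inverses change $\theta$ by a single operation. So they can be
  performed by transitions, and they act on pairs $(s,x)$ by that operation. On encodings, the
  moves of $\U$ become
  \begin{equation}\label{eq:moves}
  \begin{aligned}
    \rgt &\ \leadsto\ \fire\then\mv(q_d),\qquad\qquad
      &\lft &\ \leadsto\ \mv(q_d)^{-1}\then\fire^{-1},\\
    \push &\ \leadsto\ \freeze\then\push,
      &\pop &\ \leadsto\ \pop\then\freeze^{-1},
  \end{aligned}
  \end{equation}
  where $q_d$ is the last entry of the shape at the moment of the move. The left column
  restates the definitions of $\sigma$ and of $o=(q_f,0)$. The right column is its inverse.

  Thus the move of each $p\in P$ splits into a partial injection $L_p$ on pairs $(s,\theta)$
  and a move or jump $M_p(s)$. The map $L_p$ comes first if $p$ is forward, and last if $p$ is
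  backward. When $\mv(p)=\stay$, both parts are the identity.

  \emph{The transducer.} The states of $\V$ are $(p,s)$ for $p\in P$ and $(\bar p,s)$ for
  $p\in P^-$, where $s\in S$. If $p$ is forward, $(p,s)$ has move $M_p(s)$. If $p$ is
  backward, $(\bar p,s)$ has move $M_p(s)$ and $(p,s)$ has move $\stay$. For each proper
  $(s,\theta)$ and each transition
  $(p,\langle s,\theta\rangle)\to(p',\langle s,\theta\rangle)$ of $\U$, we give $\V$ the
  following transition, with the same output:
  \begin{align}
    (p,s,\theta)&\to(p',L_{p'}(s,\theta)) &&\text{if $p'$ is forward},\label{eq:t1}\\
    (p,s,\theta)&\to(\bar p',s,\theta) &&\text{if $p'$ is backward}.\label{eq:t2}
  \intertext{For each backward $p$ and each pair $(s,\theta)$, we add the silent transition}
    (\bar p,s,\theta)&\to(p,L_p(s,\theta)).\label{eq:t3}
  \end{align}
  Transitions whose right-hand side is undefined are omitted. The initial and final states of
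  $\V$ are those of $\U$, paired with the shape $(q_f)$. With the stack $0$, they encode the
  initial and final configurations of $\U$.

  All transitions of $\U$ have operation $\nop$. So by~\eqref{eq:moves}, $\V$ simulates each
  step of $\U$ by~\eqref{eq:t1}, or by~\eqref{eq:t2} followed by~\eqref{eq:t3}, and it blocks
  when $\U$ does. It is deterministic because $\U$ is.

  Finally, consider the target of a transition of $\V$. Its state tells which of the three
  forms the transition has. Since every $L_p$ is injective, the target determines
  $(s,\theta)$. This settles~\eqref{eq:t3}. For~\eqref{eq:t1} and~\eqref{eq:t2}, it gives the
  target $(p',\langle s,\theta\rangle)$ of the underlying transition of $\U$, which determines
  that transition if $\U$ is reversible.
\end{proof}

\begin{proof}[Proof of \cref{thm:composition} for $\ell=1$]
  Let $\T''$ be obtained by applying \cref{lem:jumps}(a) to $\V$. Since $|Q'|\ge2$, we have
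  $|P|\le6|Q'|$. So $\T''$ has at most $3\cdot12|Q'|\cdot2|Q|^{m+1}(n+1)^m$ states.

  If $m=0$, then $\T'$ has no $\drop$ or $\lift$, and we skip both uses of \cref{lem:jumps}.
  Then $|P|=|Q'|+2$ and $|S|=|Q|$. Also $|P^-|\le|Q'|-2$, because the initial and final states
  of $\T'$ are forward. So $\T''=\V$ has at most $2|Q||Q'|$ states.
\end{proof}

\subsection{Long outputs}
\label{sec:long}

\begin{proof}[Proof of \cref{thm:composition} for $\ell>1$]
  Give each $q\in Q$ new states $q^1,\dots,q^{\ell-1}$ with move $\stay$. Replace each
  transition $(q,\tau)\to(q',\tau')$ of $\T$ by the path
  $(q,\tau)\to(q^1,\tau)\to\dots\to(q^{\ell-1},\tau)\to(q',\tau')$, and spread its output
  along this path. Distinct transitions have distinct sources, so their paths have no inner
  pair in common. The result is reversible and has $\ell|Q|$ states, which gives the general
  bound.

  For $m=0$ we keep $\T$ unchanged, and label the cells of $X_u$ by output words. The machine
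  $\U$ keeps the transitions of $\T'$ on $\#$ and the states $\iota,t$. On a cell labelled
  $w\in\Gamma^*$, in a state $p$ of $\T'$ with move $\rgt$ (resp.\ $\lft$), it does in one
  transition what $\T'$ does from the first (resp.\ last) letter of $w$ until it leaves $w$.
  There is no transition if $\T'$ never leaves $w$, and $w=\varepsilon$ gives a silent loop.
  The exit state determines the side of exit, so $\U$ again simulates $\T'$. If $\T'$ is
  reversible, its run in $w$ can be traced back uniquely from the exit state, so $\U$ is
  reversible. \Cref{lem:flatten} and the count for $m=0$ apply unchanged.
\end{proof}

\begin{remark}
  For $m\ge1$, no bound can be independent of $\ell$, so the bound of~\cite{DGGK25} has to be
  read with its normalization $\ell=1$. The function $a^j\mapsto b^\ell a^j$ needs three
  states and no pebble, and $b^\ell a^j\mapsto(ba^j)^\ell$ is computed by a fixed $1$-pebble
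  transducer. Take any deterministic transducer for their composition. For large $j$, it uses
  no transition that writes two $b$'s. Delete such transitions and erase the $a$'s from all
  outputs. The resulting machine writes $b^\ell$ on all long inputs, and has outputs in
  $\{\varepsilon,b\}$. For given numbers of states and pebbles there are finitely many such
  machines, hence finitely many possible $\ell$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%
\section{Uniformizing pebble transducers}
\label{sec:uniform}

A partial function \emph{uniformizes} a relation if it is contained in it and has the same
domain.

\begin{theorem}\label{thm:uniform}
  Given a $k$-pebble transducer $\T$ with $n$ states, where $k\ge1$, one can construct a
  reversible $k$-pebble transducer with $2^{\mathcal{O}((kn)^2)}$ states that uniformizes
  $\sem{\T}$.
\end{theorem}

We use one external result. A \emph{two-way transducer} has no pebbles and reads
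${\vdash}u{\dashv}$. Each of its states moves left or right, and its accepting runs start by
reading $\vdash$ and end by reading $\dashv$. By~\cite[Theorem~4]{DFJL17} and the count in its
proof, every two-way transducer with $N$ states is effectively uniformized by a reversible one
with $2^{\mathcal{O}(N^2)}$ states.

List all stacks on $u$ of height at most $k+1$ in lexicographic order, each stack preceding
its extensions. Let $E(u)$ be the word formed by their views.

\begin{proof}[Proof of \cref{thm:uniform}]
  \Cref{lem:navigate} below gives a two-way transducer $\N$ with $\mathcal{O}(kn)$ states such
  that $\sem{\T}=\sem{\N}\circ E$. Uniformize $\N$ by a reversible two-way transducer with
  $2^{\mathcal{O}((kn)^2)}$ states. To make it a $0$-pebble transducer, let new initial and
  final states take over the first and last transitions of its accepting runs. Every other
  useful transition on $\vdash$ turns from left to right, and every other one on $\dashv$
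  turns from right to left. So we can rename both endmarkers to $\#$ and keep reversibility.
  Now compose with the transducer for $E$ from \cref{lem:enumerate}, using
  \cref{thm:composition} with $m=0$.
\end{proof}

\begin{lemma}\label{lem:enumerate}
  The function $E$ is computed by a reversible $k$-pebble transducer with at most $15$ states.
\end{lemma}

\begin{proof}
  By \cref{lem:jumps}(a), it suffices to give a reversible jumping transducer with five
  states. These are $q_i$, $q_f$, and $p_\downarrow,p_\to,p_\uparrow$ with moves
  $\push,\rgt,\pop$ respectively. With $A$ as in \cref{sec:jumps}, let $v(\tau)$ be $q_i$ if
  $\tau=\tau_0$, $p_\downarrow$ if $\tau\in A$, and $p_\to$ otherwise. The transitions are
  \[
  \begin{array}{ll@{\qquad}ll}
    (v(\tau),\tau)\to(p_\downarrow,\tau) & \text{for height}\le k,
      & (p_\to,\tau)\to(p_\uparrow,\tau) & \text{for }\tau\in A,\\
    (v(\tau),\tau)\to(p_\to,\tau) & \text{for height }k+1,
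      & (p_\uparrow,\tau)\to(p_\to,\tau) & \text{for height}\le k,
  \end{array}
  \]
  and $(p_\to,\tau_0)\to(q_f,\tau_0)$. Those in the left column write $\tau$, and the others
  are silent. Sources are distinct, and so are targets. The run is the depth-first traversal
  of the forest of stacks in which the children of $x$ are $x0,\dots,x|u|$. It writes the view
  of each stack at its first visit.
\end{proof}

\begin{lemma}\label{lem:navigate}
  One can construct a two-way transducer $\N$ with $\mathcal{O}(kn)$ states such that
  $\sem{\T}=\sem{\N}\circ E$.
\end{lemma}

\begin{proof}
  By \cref{lem:jumps}(b), replace $\T$ with a jumping transducer that has at most $5n$ states
  and no $\drop$ or $\lift$. The machine $\N$ stores the state of $\T$ and keeps its head on
  the letter of the current stack $x=yh$, starting on the first letter. This letter is the
  view of $x$, so $\N$ can choose a transition, write its output, and check that the next move
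  is defined.

  Since $x0$ immediately follows $x$ in the list, $\push$ is one step right and $\pop$ is one
  step left. A $\stay$ is a step right and back. Let $d$ be the height of $x$, and consider
  the maximal factor around $x$ whose letters have height at least $d$. Its letters of height
  $d$ are those of $y0,\dots,y|u|$, in this order. So for $\rgt$, the machine scans right to
  the next letter of height $d$. If it leaves the factor first, it goes back to the left end
  of the factor and takes the first letter of height $d$. The move $\lft$ is symmetric. During
  these scans $\N$ stores only a state of $\T$, the number $d$, and one of a constant number
  of phases. In state $q_f$ on the letter $\tau_0$, it runs to $\dashv$ and accepts.
\end{proof}

\begin{remark}
  Equality tests between pebbles can be removed within the bound of \cref{thm:uniform}, as
  in~\cite[Section~3]{DGGK25}. Store in the state the $k\times k$ Boolean matrix that records
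  which pebbles are present and which coincide. This matrix, the current letter and the set of
  pebbles under the head together carry the same information as a view. So each transition
  translates to one that tests only the letter and the pebbles under the head, and distinct
  sources and targets remain distinct.
\end{remark}

\end{document}
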